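# Repairable Fountain Codes: A Greedy Proof of Decodability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asteris and Dimakis constructed systematic Fountain codes in which each parity combines $O(\log k)$ of the $k$ input symbols. They proved that $(1+\epsilon)k$ encoded symbols determine the input with probability at least $1-k/q-k^{-\rho}$, where $q$ is the field size. We give a short, self-contained proof of this theorem, which matches the missing input symbols to parities greedily. The proof also lowers the constant in the parity degree from $(8+\rho+2\epsilon)/\epsilon$ to $(1+\rho)/\epsilon$. Two supplementary results show that this constant is optimal and that the codes work over every finite field.

## I. Introduction

A Fountain code turns $k$ input symbols into as many encoded symbols as are requested, and slightly more than $k$ of them should suffice for decoding [2], [3]. Distributed storage makes two further demands. The input should appear uncoded among the stored symbols, and a lost symbol should be computable from a few others.

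The repairable Fountain codes of Asteris and Dimakis [1] meet both demands by appending sparse random parities to the input. The main theorem of [1] says that these parities, despite their sparsity, allow decoding with arbitrarily small overhead. Most of its proof goes into finding a matching in a random bipartite graph. This is done with Hall's theorem, a union bound over all contracting sets, entropy bounds on binomial coefficients, and a three-part estimate that must hold for every set size and every number of systematic symbols.

**Our Contribution:** We replace that analysis with one observation. Let each missing input symbol in turn search the unused parities and take the first one adjacent to it. All that these searches reveal about an unused parity is that it avoids certain earlier symbols, and this only makes it more likely to be adjacent to the next one. More than $\epsilon k$ parities are always unused, so with parity degree $d$ each search fails with probability at most $e^{-\epsilon d}$. A union bound over at most $k$ searches gives the matching.

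The complete proof, including the passage from the matching to the rank, is Section VI-A. It invokes no outside result. Sections VI-B and VI-C prove the supplementary results and are not needed for it.

## II. Problem Description

A linear code maps $\mathbf u\in\mathbb F_q^{1\times k}$ to $\mathbf u\mathbf G$, where we take $k\ge2$. The code is *systematic* if $\mathbf G=[\,\mathbf I_k\mid\mathbf P\,]$, and the columns of $\mathbf P$ are then called *parities*. A decoder that holds the symbols indexed by a set $\mathcal S$ can recover $\mathbf u$ exactly when the corresponding submatrix $\mathbf G_{\mathcal S}$ has rank $k$.

We seek an upper bound on the failure probability
$$P_{\mathcal S}=\Pr(\operatorname{rank}\mathbf G_{\mathcal S}<k)$$
for random sparse $\mathbf P$ and $|\mathcal S|=k+t$, where $t\ge 0$. Our upper bounds hold for every fixed $\mathcal S$, however many systematic columns it contains. By averaging, they also hold for any random $\mathcal S$ chosen independently of $\mathbf P$.

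## III. Prior Work

The closest work is [1], which contains the only earlier proof of its main theorem that we know. It builds on Dimakis, Prabhakaran and Ramchandran [4], who in turn adapt the counting method of Erdős and Rényi [5]. Both [1] and [4] pass from a matching to a nonzero determinant through Edmonds' criterion and the Schwartz–Zippel lemma. We keep this idea, and Step 2 of our proof is a direct verification of the special case required.

Greedy matching and the principle of deferred decisions [6] are standard tools. When edges appear independently with probability $p$, a vertex with $\ell$ unused candidates is left unmatched with probability $(1-p)^\ell$; see, for example, Mastin and Jaillet [7]. In the graphs of [1], the edges at a parity are dependent. Our point is that the same estimate survives, provided each search stops at its first success.

Sparse matrices with independent entries over a fixed field were studied by Blömer, Karp and Welzl [8]. Pakzad, Fragouli and Shokrollahi [9] used that model for systematic binary codes. For independent entries, Odlyzko's lemma bounds the probability that a random vector lies in a given subspace, and it yields rank bounds of the same form as our Theorem 2; see [10] and [11]. Lemma 1 below adapts Odlyzko's argument to the parities of [1]. The potential function used with it imitates the classical count of kernel vectors of a uniformly random matrix.

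## IV. Repairable Fountain Codes

We recall the construction of [1]. Let $U=\{u_1,\dots,u_k\}$ be the input symbols. Each parity $v$ makes $d\ge1$ uniform *draws* from $U$, with replacement, and is *adjacent* to the symbols it draws. Its entry in row $i$ is a uniform coefficient from $\mathbb F_q$ if it is adjacent to $u_i$, and zero otherwise. All draws and coefficients are independent. We write
$$\theta=(1-1/k)^d$$
for the probability that a parity misses a given input symbol.

**Theorem 1.** *For every set $\mathcal S$ of $k+t$ columns,*
$$P_{\mathcal S}\le k/q+k\,\theta^{\,t+1}.\tag{1}$$
*In particular, let $\epsilon,\rho>0$, $|\mathcal S|\ge\lfloor(1+\epsilon)k\rfloor$ and $d\ge\frac{1+\rho}{\epsilon}\ln k$. Then $\mathbf G_{\mathcal S}$ has full rank with probability at least $1-k/q-k^{-\rho}$.*

Theorem 1 of [1] is the same conclusion for $q>k$ and $d=\frac{8+\rho+2\epsilon}{\epsilon}\log k$. That value of $d$ exceeds our requirement by more than $1$. It is therefore covered whichever way it is rounded, and whether the logarithm is natural or binary.

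The term $k/q$ forces the field to grow with $k$, a limitation noted in [1]. A separate short argument removes it. Let
$$\eta=1/q+(1-1/q)\,\theta,$$
which is the probability that a given entry of a parity is zero.

**Theorem 2.** *For every finite field and every set $\mathcal S$ of $k+t$ columns, $P_{\mathcal S}\le k\,\eta^{\,t+1}$.*

To interpret this bound, fix $c,\epsilon>0$, put $d=\lceil c\ln k\rceil$ and $t=\lceil\epsilon k\rceil$, and let $k\to\infty$. Since $1-\theta\sim d/k$, we have, uniformly in $q$,
$$\eta^{k}=k^{-(1-1/q)c+o(1)}.\tag{2}$$
Thus $P_{\mathcal S}\le k^{1-\gamma+o(1)}$, where $\gamma=(1-1/q)\epsilon c$. For example, over $\mathbb F_2$ any $c>2(1+\rho)/\epsilon$ gives $P_{\mathcal S}\le k^{-\rho}$ for large $k$.

**Theorem 3 (Converse).** *With these parameters, if $\mathcal S$ omits exactly $\lceil k/\ln k\rceil$ systematic columns, then $P_{\mathcal S}\ge\frac12\min\{1,\,k^{1-\gamma-o(1)}\}$.*

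For $c<(1+\rho)/\epsilon$, $q\ge k^{1+\rho}$ and large $k$, this lower bound exceeds $k/q+k^{-\rho}$. Hence the constant in Theorem 1 cannot be reduced in a guarantee that covers every number of systematic columns.

## V. A Graph Perspective

Consider the bipartite graph that joins the input symbols to the received encoded symbols. Each received systematic symbol is matched to its own input symbol, which removes one vertex from each side. The encoded side therefore keeps its surplus of $t$ vertices, and every later matched pair preserves this surplus too. This is why one estimate serves for all numbers of systematic symbols.

The way in which the graph is revealed also matters. If we revealed all neighbors of each input symbol, we might learn that an unused parity had already spent some of its $d$ draws. By stopping at the first neighbor, we ensure that any parity known to have spent a draw is matched at once and never examined again.

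## VI. Analysis and Proofs

Throughout, relabel the input symbols so that $u_1,\dots,u_m$ are those whose systematic columns are absent from $\mathcal S$. Then $\mathcal S$ consists of $k-m$ systematic columns and $m+t$ parities.

### A. Proof of Theorem 1

The systematic columns in $\mathcal S$ are the unit vectors of rows $m+1,\dots,k$. It therefore suffices to find $m$ parities in $\mathcal S$ whose entries in rows $1,\dots,m$ form a nonsingular matrix.

*Step 1: Choosing the parities.* In round $i=1,\dots,m$, go through the unused parities of $\mathcal S$ in a fixed order, asking each whether it is adjacent to $u_i$. At the first "yes", call that parity $v_i$, mark it as used, and end the round. If every answer is "no", the round fails and we stop.

Condition on any sequence of answers that leads to the start of round $i$. Each question is determined by the earlier answers and concerns a single parity. So we are conditioning on a separate event for each parity, and the parities remain independent.

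An unused parity has never answered "yes". Its event says only that its draws avoid some set $B\subseteq\{u_1,\dots,u_{i-1}\}$. Those draws are thus independent and uniform on $U\setminus B$, and they all miss $u_i$ with probability
$$\Big(1-\frac1{k-|B|}\Big)^d\le\theta.$$
There are $m+t-(i-1)\ge t+1$ unused parities, so round $i$ fails with conditional probability at most $\theta^{t+1}$. Hence some round fails with probability at most $m\theta^{t+1}$.

*Step 2: Revealing the coefficients.* Fix any outcome of the draws for which all rounds succeed. The coefficients are still independent and uniform. Let $D_i$ be the determinant of the submatrix with rows $1,\dots,i$ and columns $v_1,\dots,v_i$, and put $D_0=1$. If $w_i$ denotes the coefficient of $u_i$ in $v_i$, then expansion along row $i$ gives
$$D_i=w_iD_{i-1}+R_i,$$
where neither $D_{i-1}$ nor $R_i$ involves $w_i$. When $D_{i-1}\ne0$, exactly one of the $q$ values of $w_i$ makes $D_i$ vanish. So each $i$ is the first index with $D_i=0$ with probability at most $1/q$, and $\Pr(D_m=0)\le m/q$.

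Adding the two bounds and using $m\le k$ gives (1). Under the further hypotheses of the theorem, $t+1>\epsilon k$, and so
$$k\theta^{t+1}\le ke^{-\epsilon d}\le k^{-\rho}.\qquad\blacksquare$$

### B. Proof of Theorem 2

**Lemma 1.** *A parity lies in a fixed subspace $W\subseteq\mathbb F_q^k$ of codimension $j$ with probability at most $\eta^j$.*

*Proof.* Choose a set $J$ of $j$ rows whose unit vectors span a complement of $W$. A vector of $W$ is then determined by its entries outside $J$. Suppose the parity draws $h$ distinct rows of $J$. Given the draws and the entries outside $J$, it lies in $W$ with probability at most $q^{-h}$.

Now form an independent random set $T\subseteq J$ by including each row independently with probability $1-1/q$. Given the draws, $q^{-h}$ is the probability that they all avoid $T$. Conditioning on $T$ instead, and using Bernoulli's inequality, we get
$$E\big[q^{-h}\big]=E\big[(1-|T|/k)^d\big]\le E\big[\theta^{|T|}\big]=\eta^j.\qquad\square$$

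Start with the span of the systematic columns in $\mathcal S$, which has codimension $m$, and add the parities one at a time. Give a subspace of codimension $j$ the potential $\phi(j)=\eta^{-j}-1$. This is increasing in $j$, and $\phi(0)=0$. By Lemma 1, adding a parity at codimension $j\ge1$ leaves an expected potential of at most
$$\eta^j\phi(j)+(1-\eta^j)\,\phi(j-1)=\eta\,\phi(j).$$
At codimension $0$ the potential stays zero. The expected final potential is therefore at most $\eta^{m+t}\phi(m)$, and Markov's inequality gives
$$P_{\mathcal S}\le\eta^{m+t}\,\frac{\phi(m)}{\phi(1)}=\sum_{i=1}^{m}\eta^{t+i}\le k\,\eta^{t+1}.\qquad\blacksquare$$

### C. Proof of Theorem 3

Here $m=\lceil k/\ln k\rceil$. Let $Z$ count the zero rows among the first $m$ rows of $\mathbf G_{\mathcal S}$. By (2), its mean is
$$\mu=m\,\eta^{m+t}=k^{1-\gamma+o(1)}.$$
By Lemma 1 with $j=2$, two given rows are both zero with probability at most $\eta^{2(m+t)}$. Hence $E[Z^2]\le\mu+\mu^2$. A zero row prevents full rank, so the Cauchy–Schwarz inequality gives
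$$P_{\mathcal S}\ge\Pr(Z>0)\ge\frac{\mu^2}{\mu+\mu^2}\ge\tfrac12\min\{1,\mu\}.\qquad\blacksquare$$
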